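\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\du}{\delta u}
\newcommand{\dth}{\delta\theta}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{A short proof of the Danchin--Paicu theorem\\
for the planar Boussinesq system with partial viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\it Abstract}
\smallbreak
Danchin and Paicu proved that the planar Boussinesq system with viscosity
and no heat diffusion has exactly one finite energy solution for any data
in $L^2(\R^2)$. We give a short, self-contained proof of their complete
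statement. The velocity is cut at a single frequency $N$. In $L^1$ in time,
the low part has Lipschitz norm $O(\sqrt{\log N})$ and the high part has
maximum norm $O(1/N)$. One application of the linear Gronwall lemma then
gives uniqueness on any time interval.

\smallskip\noindent
Keywords: {\it Boussinesq system, weak solutions, uniqueness, frequency cut-off.}

\section*{Introduction}

A temperature $\theta$ which is carried by a viscous incompressible fluid,
and which acts on it through buoyancy, obeys the Boussinesq system
\begin{equation}\label{B}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0,\\
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi=\theta\,e_2,\\
\dv u=0.
\end{cases}
\end{equation}
Here $t\geq0$, $x\in\R^2$, $e_2=(0,1)$, and the viscosity $\nu$ is positive.

Global well-posedness for smooth data is due to D.~Chae \cite{Chae} and to
T.~Hou and C.~Li \cite{HL}. R.~Danchin and M.~Paicu reached the energy level
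in \cite[Th\'eor\`eme 1.2]{DP}: existence and uniqueness hold as soon as
$\theta_0$ and $u_0$ are in $L^2$. This theorem is our subject. The separate
results of \cite{DP} on weak solutions in arbitrary dimension and on strong
solutions in Besov spaces are not discussed here.

The obstacle to uniqueness is that two temperatures can only be compared in a
norm of negative order. Transporting such a norm normally takes a Lipschitz
velocity, which $L^2$ data do not provide. In \cite{DP} this is overcome by
placing $u$ in the space $\widetilde L^1_{loc}(\R_+;H^2)$ of J.-Y.~Chemin and
N.~Lerner \cite{CL}, and by paradifferential estimates with loss of regularity.
A.~Larios, E.~Lunasin and E.~Titi \cite{LLT} later found an elementary argument,
based on an $H^{-1}$ estimate and on the method of V.~Yudovich \cite{Y},
but it is set on the torus and assumes $u_0\in H^1$. For $L^2$ data, L.~He
\cite{He} treated bounded domains through smoothing estimates derived from the
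spectral analysis of the Stokes operator. N.~Boardman, R.~Ji, H.~Qiu and J.~Wu
\cite{BJQW}, who also allow fractional dissipation, combined a dyadic smoothing
estimate with Yudovich's method.

The proof below uses no paraproduct, no losing estimate, no scale of $L^p$
norms, no Osgood-type lemma and no theory of renormalized solutions. Dyadic
blocks appear only to state and check the $\widetilde L^1H^2$ bound, which plays
no part in uniqueness. There are three points.
\begin{itemize}
\item An absorption argument at one frequency shows that
$u\cdot\nabla u\in L^1_{loc}(\R_+;L^2)$. All the regularity of $u$ then comes
from the linear heat equation.
\item Only the low frequencies of $u$ are used as a transport field. The
others are treated as a small source.
\item The differences of velocities and of temperatures are given unequal
weights. This makes the stability estimate close on an arbitrary time
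interval in one step.
\end{itemize}

Several ingredients are borrowed. Estimating the temperature in $H^{-1}$
through a potential is the idea of \cite{LLT}, and our cut-off frequency plays
the role of Yudovich's large exponent. The logarithmic bound for low frequencies
is the one behind the inequality of H.~Brezis and T.~Gallouet \cite{BG}.
Integrating the heat equation frequency by frequency is familiar from, for
instance, \cite{LL}. The fact that planar Leray solutions belong to
$L^2_tL^\infty_x$ is due to J.-Y.~Chemin and I.~Gallagher \cite{CG}, with a
shorter proof in \cite[Corollary 3.3]{AG}. Both use Besov spaces, and
Proposition~\ref{p:F} recovers the fact without them. Existence is obtained by
the classical Friedrichs scheme, which is also used in \cite{DP}. No result of
these papers is assumed.

\medbreak
Section~\ref{s:main} states the theorem and Section~\ref{s:weak} constructs a
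solution. Section~\ref{s:est} contains the estimates for the heat,
Navier--Stokes and transport equations. The proof is completed in
Section~\ref{s:uniq}, and Section~\ref{s:more} records the stability bound
that comes with it.

\section{Main result}\label{s:main}

Smooth decaying solutions of \eqref{B} satisfy
\begin{gather}
\|\theta(t)\|_{L^2}=\|\theta_0\|_{L^2},\label{cons}\\
\|u(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla u\|_{L^2}^2\,d\tau
=\|u_0\|_{L^2}^2+2\int_0^t\!\int_{\R^2}\theta\,u\cdot e_2\,dx\,d\tau.\label{energy}
\end{gather}
Accordingly, a \emph{finite energy solution} is a pair
\[
\theta\in L^\infty_{loc}(\R_+;L^2),\qquad
u\in L^\infty_{loc}(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1),\qquad \dv u=0,
\]
such that, for all $t\geq0$,
\begin{equation}\label{weak}
\theta(t)=\theta_0-\int_0^t\dv(\theta u)\,d\tau,\qquad
u(t)=u_0+\int_0^t(\nu\Delta u+F)\,d\tau,\qquad
F:=\cP(\theta e_2-u\cdot\nabla u),
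\end{equation}
where $\cP$ is the Leray projector. Since $u\cdot\nabla u=\dv(u\otimes u)$ and
$L^1\subset H^{-2}$, the integrands are locally bounded in time with values in
$H^{-3}$. In particular $\theta$ and $u$ are weakly continuous with values in $L^2$.

This is the same as solving \eqref{B} in the sense of distributions. Indeed,
after integration in time the pressure term is a curl-free element of $H^{-3}$,
so $\cP$ annihilates it. Conversely one sets
$\nabla\Pi=(\mathrm{Id}-\cP)(\theta e_2-u\cdot\nabla u)$. Thus $\nabla\Pi$ is
determined by $(\theta,u)$.

Let $(\Delta_q)_{q\geq-1}$ be the nonhomogeneous dyadic blocks of \cite{DP}. We
need only know that their symbols are nonnegative, have sum $1$, and for $q\geq0$
vanish where $|\xi|<\frac34 2^q$. A function $z$ belongs to $\widetilde L^1_T(H^2)$
if the sequence $\bigl(4^q\int_0^T\|\Delta_qz\|_{L^2}\,dt\bigr)_{q\geq-1}$ is
square summable, and to $\widetilde L^1_{loc}(\R_+;H^2)$ if this holds for all $T$.

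\begin{theo}[Danchin--Paicu]\label{th}
For all $\theta_0\in L^2(\R^2)$ and all divergence-free $u_0\in L^2(\R^2)^2$,
system \eqref{B} has exactly one global finite energy solution. This solution
satisfies
\[
\theta\in\cC(\R_+;L^2),\qquad
u\in\cC(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)\cap\widetilde L^1_{loc}(\R_+;H^2),
\]
and the equalities \eqref{cons} and \eqref{energy} hold for all $t\geq0$.
\end{theo}

\noindent{\bf Notation.}
We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $(\cdot,\cdot)$ for the $L^2$
inner product. The Fourier transform is unitary, so that
$2\pi\|f\|_\infty\leq\|\widehat f\|_1$ and $2\pi\|\widehat f\|_\infty\leq\|f\|_1$,
and $\|f\|_{H^s}:=\|(1+|\xi|^2)^{s/2}\widehat f\|_2$. For $N\geq e$ we set
\[
S_N:=\mathbf 1_{\{|D|\leq N\}},\qquad R_N:=\mathrm{Id}-S_N,\qquad
\ell:=\sqrt{\log N}\geq1.
\]
Since $\int_{|\xi|\leq N}(1+|\xi|^2)^{-1}d\xi\leq3\pi\ell^2$, the Plancherel
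identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{cut}
\|R_Nf\|_2\leq N^{-1}\|\nabla f\|_2,\qquad
\|S_Nf\|_2\leq N\|f\|_1,\qquad
\|S_Nf\|_\infty\leq\ell\,\|f\|_{H^1}.
\end{equation}
We work on an arbitrary interval $[0,T]$. The letter $K$ denotes constants which
depend only on $\nu$, $T$ and bounds for the solutions at hand in the norms
$\|\theta\|_{L^\infty_T(L^2)}$, $\|u\|_{L^\infty_T(L^2)}$ and
$\|\nabla u\|_{L^2_T(L^2)}$. They never depend on $N$.

\section{Global weak solutions}\label{s:weak}

\begin{pro}\label{p:exist}
For data as in Theorem~\ref{th}, a global finite energy solution exists.
\end{pro}

\begin{proof}
For $n\geq3$, consider
\[
\partial_t\theta^n=-S_n\dv(\theta^nu^n),\qquad
\partial_tu^n=\nu\Delta u^n+S_n\cP\bigl(\theta^ne_2-\dv(u^n\otimes u^n)\bigr),
\]
with data $(S_n\theta_0,S_nu_0)$, in the closed subspace of $L^2$ made of the pairs
that are fixed by $S_n$ and whose velocity is divergence-free. By \eqref{cut}, the
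right-hand side is the sum of a bounded linear map and a bounded quadratic map. So
the Cauchy--Lipschitz theorem provides a maximal solution, which lies in every $H^s$.
Testing against $\theta^n$ and $u^n$ gives \eqref{cons} and \eqref{energy} for this
solution, whence
\begin{equation}\label{bounds}
\|\theta^n(t)\|_2\leq\|\theta_0\|_2,\qquad
\|u^n(t)\|_2^2+2\nu\int_0^t\|\nabla u^n\|_2^2\,d\tau
\leq\bigl(\|u_0\|_2+t\|\theta_0\|_2\bigr)^2.
\end{equation}
The solution is therefore global, and its time derivative is bounded in
$L^\infty_T(H^{-3})$ uniformly in $n$. By Ascoli's theorem for the weak topology and
a diagonal extraction, a subsequence converges weakly in $L^2$, at every time, to a
pair $(\theta,u)$ in the energy class.

Let $B$ be a ball. For fixed $N$, the operator $S_N$ is a convolution with an $L^2$
function, so $S_Nu^n\to S_Nu$ pointwise and boundedly on $[0,T]\times B$. Moreover
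$\|R_N(u^n-u)\|_{L^2_T(L^2)}\leq K/N$ by \eqref{cut} and \eqref{bounds}. Hence
$u^n\to u$ strongly in $L^2([0,T]\times B)$. The products $\theta^nu^n$ and
$u^n\otimes u^n$, which are bounded in $L^1([0,T]\times\R^2)$, thus converge weakly
in $L^1([0,T]\times B)$ to $\theta u$ and $u\otimes u$.

Finally, for $\psi\in H^3$, the functions $\nabla S_n\psi$ converge uniformly to
$\nabla\psi$, which vanishes at infinity. The same holds for $\cP\psi$ if $\psi$ is a
vector field. We may therefore test the time-integrated equations against $\psi$ and
pass to the limit. This gives \eqref{weak}.
\end{proof}

\section{A priori estimates}\label{s:est}

\subsection{The heat equation}

Let $z_0\in L^2$ and $f\in L^1_T(L^2)$, and let $z\in L^\infty_T(L^2)$ solve
$\partial_tz-\nu\Delta z=f$ with $z(0)=z_0$. Then $S_Nz$ solves a linear ordinary
differential equation in $L^2$. Letting $N\to\infty$ yields the usual formulas
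\begin{gather}
z(t)=e^{\nu t\Delta}z_0+\int_0^te^{\nu(t-s)\Delta}f(s)\,ds,\label{duhamel}\\
\|z(t)\|_2^2+2\nu\int_0^t\|\nabla z\|_2^2\,ds=\|z_0\|_2^2+2\int_0^t(f,z)\,ds.\label{heaten}
\end{gather}
In particular $z\in\cC([0,T];L^2)$.

\begin{lem}\label{l:heat}
Set $A:=\|z_0\|_2+\|f\|_{L^1_T(L^2)}$. Then
\begin{itemize}
\item[(i)] $\|z\|_{L^2_T(L^\infty)}\leq A/(2\sqrt\nu)$;
\item[(ii)] $\int_0^T\|\nabla S_Nz\|_\infty\,dt\leq(T+\nu^{-1})A\,\ell$ \ and \
$\int_0^T\|R_Nz\|_\infty\,dt\leq(T+\nu^{-1})A/N$;
\item[(iii)] $z\in\widetilde L^1_T(H^2)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $a\in L^2$ we have
$2\pi\|e^{\nu t\Delta}a\|_\infty\leq\int e^{-\nu t|\xi|^2}|\widehat a|\,d\xi$.
Square this and integrate in time. As in the classical proof of Hilbert's inequality,
use $2|\widehat a(\xi)||\widehat a(\eta)|\leq
\frac{|\xi|}{|\eta|}|\widehat a(\xi)|^2+\frac{|\eta|}{|\xi|}|\widehat a(\eta)|^2$
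and symmetry to get
\[
4\pi^2\nu\int_0^\infty\|e^{\nu t\Delta}a\|_\infty^2\,dt
\leq\iint\frac{|\widehat a(\xi)||\widehat a(\eta)|}{|\xi|^2+|\eta|^2}\,d\eta\,d\xi
\leq\iint\frac{|\xi|\,|\widehat a(\xi)|^2}{|\eta|(|\xi|^2+|\eta|^2)}\,d\eta\,d\xi
=\pi^2\|a\|_2^2.
\]
The claim follows from \eqref{duhamel} and Minkowski's inequality.

(ii) Let $h(\xi):=|\widehat z_0(\xi)|+\int_0^T|\widehat f(s,\xi)|\,ds$, so that
$\|h\|_2\leq A$. By \eqref{duhamel}, the integral $\int_0^T|\widehat z(t,\xi)|\,dt$ is
at most $Th(\xi)$ and at most $h(\xi)/(\nu|\xi|^2)$. Hence
\[
\int_0^T|\widehat z(t,\xi)|\,dt\leq(T+\nu^{-1})\,\frac{h(\xi)}{1+|\xi|^2}.
\]
Both bounds now follow from Fourier inversion and the Cauchy--Schwarz inequalities
\[
\int_{|\xi|\leq N}\frac{|\xi|\,h}{1+|\xi|^2}\,d\xi\leq\sqrt{3\pi}\,\ell A,\qquad
\int_{|\xi|>N}\frac{h}{1+|\xi|^2}\,d\xi\leq\frac{\sqrt\pi}{N}A.
\]

(iii) For $q\geq0$ we have
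$\|e^{\nu t\Delta}\Delta_qa\|_2\leq e^{-\nu4^qt/2}\|\Delta_qa\|_2$, so
\eqref{duhamel} gives
\[
4^q\int_0^T\|\Delta_qz\|_2\,dt
\leq\frac2\nu\Bigl(\|\Delta_qz_0\|_2+\int_0^T\|\Delta_qf\|_2\,ds\Bigr).
\]
By Minkowski's inequality, the square sum norm in $q$ of the right-hand side is at most
$2A/\nu$. The term $q=-1$ is finite because $z\in L^\infty_T(L^2)$.
\end{proof}

\subsection{The Navier--Stokes equation}

The next statement makes Lemma~\ref{l:heat} applicable to the velocity.

\begin{pro}\label{p:F}
For every finite energy solution, the source $F$ in \eqref{weak} satisfies
$\|F\|_{L^1_T(L^2)}\leq K$.
\end{pro}

\begin{proof}
Write $u\cdot\nabla u=(S_Nu)\cdot\nabla u+(R_Nu)\cdot\nabla u$. By \eqref{cut},
\[
\bigl\|S_N\bigl((R_Nu)\cdot\nabla u\bigr)\bigr\|_2
\leq N\|R_Nu\|_2\|\nabla u\|_2\leq\|\nabla u\|_2^2,
\]
and therefore
\begin{equation}\label{SF}
\|S_NF\|_2\leq\|\theta\|_2+\|S_Nu\|_\infty\|\nabla u\|_2+\|\nabla u\|_2^2.
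\end{equation}
Divide $[0,T]$ into at most $1+\nu^{-1}\|\nabla u\|_{L^2_T(L^2)}^2$ intervals
$I=[t_0,t_1]$ such that $\int_I\|\nabla u\|_2^2\,dt\leq\nu$. The number
$\Phi:=\int_I\|S_NF\|_2\,dt$ is finite, since $F\in L^\infty_T(H^{-3})$.
Lemma~\ref{l:heat}(i), applied to $S_Nu$ on $I$, gives
\[
\|S_Nu\|_{L^2(I;L^\infty)}\leq\frac{\|u(t_0)\|_2+\Phi}{2\sqrt\nu}.
\]
Integrating \eqref{SF} over $I$, we obtain
\[
\Phi\leq\int_I\|\theta\|_2\,dt+\frac12\bigl(\|u(t_0)\|_2+\Phi\bigr)+\nu.
\]
Thus $\Phi\leq K$. Sum over the intervals and let $N\to\infty$ by monotone convergence.
\end{proof}

\begin{cor}\label{c:u}
For every finite energy solution, $u$ belongs to
$\cC([0,T];L^2)\cap\widetilde L^1_T(H^2)$, the equality \eqref{energy} holds, and
\begin{equation}\label{key}
\int_0^T\|u\|_\infty^2\,dt\leq K,\qquad
\int_0^T\|\nabla S_Nu\|_\infty\,dt\leq K\ell,\qquad
\int_0^T\|R_Nu\|_\infty\,dt\leq\frac KN.
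\end{equation}
\end{cor}

\begin{proof}
Apply \eqref{duhamel}, \eqref{heaten} and Lemma~\ref{l:heat} with $z=u$ and $f=F$.
For almost every $t$, the field $u(t)$ lies in the algebra $H^1\cap L^\infty$. Then
$2(u\cdot\nabla u,u)=(u,\nabla|u|^2)=0$, so \eqref{heaten} is \eqref{energy}.
\end{proof}

\subsection{The transport equation}

We need only the case of a Lipschitz field.

\begin{lem}\label{l:tr}
Let $v\in L^1_T(W^{1,\infty})$ be divergence-free and let $g\in L^1_T(L^2)$. If
$\sigma\in L^\infty_T(L^2)$ solves $\partial_t\sigma+\dv(\sigma v+g)=0$, then $\sigma$
is absolutely continuous with values in $H^{-1}$ and, almost everywhere,
\[
\Bigl|\frac12\frac d{dt}\|\sigma\|_{H^{-1}}^2\Bigr|
\leq\|\nabla v\|_\infty\|\sigma\|_{H^{-1}}^2+\|g\|_2\|\sigma\|_{H^{-1}}.
\]
\end{lem}

\begin{proof}
The equation gives $\partial_t\sigma\in L^1_T(H^{-1})$. Set
$\phi:=(1-\Delta)^{-1}\sigma$, so that $\phi(t)\in H^2$ and
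$\|\nabla\phi\|_2\leq\|\sigma\|_{H^{-1}}$. Then
\[
\frac12\frac d{dt}\|\sigma\|_{H^{-1}}^2
=\int(\phi-\Delta\phi)\,v\cdot\nabla\phi\,dx+(g,\nabla\phi).
\]
After one integration by parts, the first integral equals
\[
\frac12\int v\cdot\nabla\bigl(\phi^2+|\nabla\phi|^2\bigr)\,dx
+\sum_{j,k}\int\partial_jv^k\,\partial_j\phi\,\partial_k\phi\,dx.
\]
The first term vanishes because $\dv v=0$. The second is at most
$\|\nabla v\|_\infty\|\nabla\phi\|_2^2$ in absolute value.
\end{proof}

\section{Uniqueness of finite energy solutions}\label{s:uniq}

Let $(\theta_1,u_1)$ and $(\theta_2,u_2)$ be two finite energy solutions, for the moment
with arbitrary data. Set $\dth:=\theta_1-\theta_2$ and $\du:=u_1-u_2$, and let $M$ bound
both $\|\theta_1\|_2$ and $\|\theta_2\|_2$ on $[0,T]$.

The temperatures satisfy $\partial_t\dth+\dv(\dth\,S_Nu_1+g)=0$ with
\[
g:=\theta_2\,S_N\du+\theta_1\,R_Nu_1-\theta_2\,R_Nu_2.
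\]
Let $r:=\|R_Nu_1\|_\infty+\|R_Nu_2\|_\infty$. By \eqref{cut} we have
$\|g\|_2\leq M\ell\|\du\|_{H^1}+Mr$, which is integrable by \eqref{key}. Since
$\|\dth\|_{H^{-1}}\leq2M$, Lemma~\ref{l:tr} gives
\begin{equation}\label{dtheta}
\frac12\frac d{dt}\|\dth\|_{H^{-1}}^2
\leq\|\nabla S_Nu_1\|_\infty\|\dth\|_{H^{-1}}^2
+M\ell\,\|\dth\|_{H^{-1}}\|\du\|_{H^1}+2M^2r.
\end{equation}

The velocities satisfy
\[
\partial_t\du-\nu\Delta\du=\cP\bigl(\dth\,e_2-u_1\cdot\nabla\du-\du\cdot\nabla u_2\bigr).
\]
The right-hand side is in $L^1_T(L^2)$ by Proposition~\ref{p:F}, so \eqref{heaten}
applies. At almost every time $u_1$ and $u_2$ are in $H^1\cap L^\infty$, so that
$(u_1\cdot\nabla\du,\du)=0$ and $-(\du\cdot\nabla u_2,\du)=(\du\cdot\nabla\du,u_2)$.
Adding $\nu\|\du\|_2^2$ to both sides, we get
\begin{equation}\label{du}
\frac12\frac d{dt}\|\du\|_2^2+\nu\|\du\|_{H^1}^2
\leq\nu\|\du\|_2^2+\bigl(\|\dth\|_{H^{-1}}+\|u_2\|_\infty\|\du\|_2\bigr)\|\du\|_{H^1}.
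\end{equation}

If we simply added these two inequalities, absorbing the middle term of \eqref{dtheta}
would cost a factor $\ell^2$. To pay only $\ell$, we use the weighted quantity
\[
X:=\|\dth\|_{H^{-1}}^2+\ell\,\|\du\|_2^2.
\]
Adding $\ell$ times \eqref{du} to \eqref{dtheta} gives
\[
\tfrac12X'+\nu\ell\|\du\|_{H^1}^2
\leq\bigl(\nu+\|\nabla S_Nu_1\|_\infty\bigr)X+\ell\,b\,\|\du\|_{H^1}+2M^2r,
\]
where $b:=(1+M)\|\dth\|_{H^{-1}}+\|u_2\|_\infty\|\du\|_2$. The Young and
Cauchy--Schwarz inequalities give
\[
\ell\,b\,\|\du\|_{H^1}\leq\nu\ell\|\du\|_{H^1}^2+\frac{\ell b^2}{4\nu},\qquad
\ell b^2\leq\bigl((1+M)^2\ell+\|u_2\|_\infty^2\bigr)X.
\]
Therefore
\[
X'\leq\gamma X+4M^2r,\qquad
\gamma:=2\nu+2\|\nabla S_Nu_1\|_\infty+\frac{(1+M)^2\ell+\|u_2\|_\infty^2}{2\nu}.
\]
By \eqref{key}, $\int_0^T\gamma\,dt\leq K\ell$ and $\int_0^Tr\,dt\leq K/N$. Gronwall's
lemma yields
\begin{equation}\label{stab}
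X(t)\leq e^{K\sqrt{\log N}}\Bigl(X(0)+\frac KN\Bigr)\qquad\text{for all }t\in[0,T].
\end{equation}
If the data coincide, then $X(0)=0$ and the right-hand side tends to $0$ as
$N\to\infty$. Since $X\geq\|\dth\|_{H^{-1}}^2+\|\du\|_2^2$, the two solutions agree on
$[0,T]$. As $T$ is arbitrary, uniqueness is proved.

\subsubsection*{End of the proof of Theorem \ref{th}}

Existence is Proposition~\ref{p:exist}, and the assertions on $u$ are in
Corollary~\ref{c:u}. It remains to prove \eqref{cons} and the continuity of $\theta$.

Fix $s,t\in[0,T]$, in either order. The field $S_Nu$ is divergence-free, and it is
continuous and bounded together with all its space derivatives. Its flow therefore
preserves Lebesgue measure. Transporting $\theta(s)$ by this flow, forward and backward
from time $s$, we obtain a solution $\theta_N$ of
\[
\partial_t\theta_N+\dv(\theta_N\,S_Nu)=0,\qquad \theta_N(s)=\theta(s),
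\]
whose $L^2$ norm is constant. The difference $\sigma:=\theta-\theta_N$ is bounded in
$L^2$ by $2\|\theta\|_{L^\infty_T(L^2)}$, vanishes at time $s$, and solves
\[
\partial_t\sigma+\dv(\sigma\,S_Nu+\theta\,R_Nu)=0.
\]
Lemma~\ref{l:tr}, the bounds \eqref{key} and Gronwall's lemma, in either time
direction, give
\[
\|\sigma(t)\|_{H^{-1}}^2\leq KN^{-1}e^{K\sqrt{\log N}}\longrightarrow0
\qquad\text{as }N\to\infty.
\]
Hence $\theta_N(t)$ converges weakly in $L^2$ to $\theta(t)$, and
$\|\theta(t)\|_2\leq\|\theta(s)\|_2$. Exchanging $s$ and $t$ proves \eqref{cons}.
Being weakly continuous with constant norm, $\theta$ is strongly continuous with values
in $L^2$. \qed

\section{An additional result}\label{s:more}

Inequality \eqref{stab} also shows that the dependence on the data is almost Lipschitz.

\begin{cor}
Consider two solutions whose data have $L^2$ norms at most $R$, and let
$d(t):=\|\dth(t)\|_{H^{-1}}^2+\|\du(t)\|_2^2$. If $0<d(0)\leq1/e$, then
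\[
\sup_{t\in[0,T]}d(t)\leq d(0)\exp\Bigl(C\sqrt{\log(1/d(0))}\Bigr),
\]
where $C$ depends only on $\nu$, $T$ and $R$.
\end{cor}

\begin{proof}
By \eqref{cons} and \eqref{energy}, the constant $K$ in \eqref{stab} can be chosen to
depend only on $\nu$, $T$ and $R$. Take $N=1/d(0)$. Since $d\leq X\leq\ell d$, we get
$d(t)\leq(\ell+K)e^{K\ell}d(0)\leq e^{(2K+1)\ell}d(0)$.
\end{proof}

\end{document}
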